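# Uniqueness of the ground state and the optimal spin gap for reflection symmetric spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Schupp proved that a reflection symmetric spin system with antiferromagnetic crossing bonds has at least one singlet ground state. They left open the ground state degeneracy and the excited states. We prove that there is exactly one ground state under a combinatorial condition on the couplings, and also for generic couplings. For every spin, uniqueness holds for the checkerboard (planar pyrochlore) antiferromagnet on every even torus with sides at least 4, and for the square-lattice $J_1$–$J_2$ model up to and including $J_2=J_1/2$. We also strengthen their inequality $E(S)\ge E(0)$ to $E(S)\ge E(0)+\frac\kappa2S(S+1)$, with a constant that is optimal for every crossing matrix. Full Lieb–Mattis ordering is shown to fail.

## 1. Setting and previous results

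Let $\Lambda$ be a finite set of sites carrying spins $s_i\ge\frac12$, with Hilbert space $\mathcal H$. Write $\mathbf S(v)=\sum_i v_i\mathbf S_i$ for $v\in\mathbb R^\Lambda$, and $\mathbf S_C=\sum_{i\in C}\mathbf S_i$ for $C\subset\Lambda$. Let $\Theta$ be time reversal, the antiunitary with $\Theta\mathbf S_i\Theta^{-1}=-\mathbf S_i$. Sites of the mirror copy of $\Lambda$ are primed. On $\mathcal H\otimes\mathcal H$ consider

$$H=h\otimes1+1\otimes\Theta h\Theta^{-1}+\sum_{i,j\in\Lambda}K_{ij}\,\mathbf S_i\cdot\mathbf S_{j'},\tag{1}$$

where $h$ is Hermitian and the *crossing matrix* $K$ is real and positive semidefinite. Writing $K=\sum_Av_Av_A^T$ gives exactly the crossing bonds of Lieb and Schupp [1].

The *coefficient matrix* of a state $\sum c_{\alpha\beta}\,\psi_\alpha\otimes\Theta\psi_\beta$, with $(\psi_\alpha)$ an orthonormal basis, is $c$. We call $h$ *isotropic* if it commutes with $\mathbf S_\Lambda$. In that case $E(S)$ denotes the lowest energy of $H$ at total spin $S$.

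In [1] the right half is obtained by a rotation through $\pi$ about the 2-axis. This agrees with (1) when $h$ is real in the $S^3$ basis, as all Heisenberg Hamiltonians are. For complex $h$, time reversal is the appropriate convention. With the rotation alone, two spins $\frac12$ with $K=1$ and a strong field along the 2-axis have no positive semidefinite ground state.

The best previous results known to me are the following.

* Lieb and Mattis [3] proved uniqueness and the ordering $E(S+1)>E(S)$ for connected, balanced, bipartite antiferromagnets. This excludes frustration.
* Lieb and Schupp [1] proved that, for isotropic $h$, at least one ground state is a singlet with positive semidefinite coefficient matrix. They also proved an "ice rule" for the crossing bonds. They call the degeneracy "an important open problem".
* For the periodic checkerboard, all ground states are singlets [2], also in three dimensions [4]. The authors of [2] write: "We do not know how many ground states there are."
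* The singlet property was extended to other symmetries by Wojtkiewicz [5] and to higher-order interactions by Tanaka [6].
* Hakobyan [7] proved uniqueness, and ordering within parity sectors, for a range of frustrated spin-$\frac12$ two-leg ladders.
* Zhao and Liu [8] proved that every ground state of a reflection positive Hamiltonian is obtained from a canonical one by applying a conserved operator supported in one half.

The last result gives uniqueness at once if $K$ is invertible. On a lattice, however, most sites do not touch the mirror. On the checkerboard, even those that do are coupled across it only through sums of two spins. Our uniqueness theorems deal with both difficulties.

## 2. New results

We call $h$ *Heisenberg* if, up to a constant, $h=\sum_{\{i,j\}}J_{ij}\mathbf S_i\cdot\mathbf S_j$ with real couplings of any sign and $J_{ii}=0$. Sites are *neighbours* if $J_{ij}\neq0$.

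Let $\mathcal R$ be the smallest family of subsets of $\Lambda$ that is closed under unions, intersections and differences and obeys these rules.

* **(R1)** $\{j:K_{ij}=t\}\in\mathcal R$ for every site $i$ and every $t\ne0$.
* **(R2)** If $\{i\}\in\mathcal R$, then $\{j:J_{ij}=t\}\in\mathcal R$ for every $t\neq0$.
* **(R3)** Let $C\in\mathcal R$ and let $D$ be disjoint from $C$, with $D\in\mathcal R$ or $\Lambda\setminus D\in\mathcal R$. Suppose each site of $D$ has at most one neighbour in $C$. Then the set of sites of $D$ having a neighbour in $C$ belongs to $\mathcal R$.

**Theorem 1 (uniqueness).** *Let $h$ be Heisenberg, with arbitrary spins. Assume one of the following.*

*(a) Every singleton belongs to $\mathcal R$.*

*(b) The couplings on the bonds of $\Lambda$ are linearly independent over $\mathbb Q$, and each connected component of $\Lambda$ contains two sites whose rows of $K$ differ.*

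*Then $H$ has exactly one ground state. It is a singlet, and its coefficient matrix is positive definite up to a phase.*

In particular, if the half is connected and $K$ is not a multiple of the all-ones matrix, uniqueness holds for almost every choice of the couplings on its bonds. The next theorem treats the standard models, whose couplings are not generic.

**Theorem 2 (lattices).** *For every spin $s$, each of the following Heisenberg models has exactly one ground state, and it is a singlet.*

*(a) The $L_1\times L_2$ checkerboard, with coupling $J_1>0$ on all nearest-neighbour bonds and $J_2$ on both diagonals of every other square, where $|J_2|\le J_1$. Here $L_1,L_2\ge3$, each side is open or periodic, periodic sides are even, and at least one side is even.*

*(b) The $d$-dimensional checkerboard $H=\frac12\sum_Q\mathbf S_Q^2$, $d\ge3$, on a torus with even sides at least 6. Here $Q$ runs over the cubes $a+\{0,1\}^d$ for which all coordinates of $a$ have the same parity.*

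*(c) The $J_1$–$J_2$ model in dimension $d\ge2$, with $J_2$ on the diagonals of all elementary squares, $J_1>0$ and $|J_2|\le J_1/(2d-2)$. All sides are at least 3, each is open or periodic, and at least one is even.*

*(d) Any mirror symmetric stack of $2m\ge4$ layers, open or periodic, with arbitrary bonds inside layers and all other bonds joining consecutive layers. Each interlayer coupling matrix is assumed to have distinct nonzero rows and distinct nonzero columns, and those cut by the mirror to be positive semidefinite.*

The case $J_2=J_1$ of (a) is the model of [2]. Some size restriction is necessary, since the four-site torus has $2s+1$ ground states [2]. Part (d) includes antiferromagnetically stacked triangular and kagome lattices.

When nothing is assumed about the halves, there are exact criteria.

**Theorem 3 (arbitrary halves).** *Fix $K$ and the spins.*

*(a) All ground states are singlets for every isotropic $h$ if and only if no row of $K$ vanishes.*

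*(b) The ground state is unique for every isotropic $h$ if and only if the rows of $K$ are nonzero and distinct. It is then unique for every Hermitian $h$.*

*(c) Let $C$ be the set of all sites having a given nonzero row of $K$. For every Hermitian $h$, all components of $\mathbf S_C+\mathbf S_{C'}$ have zero matrix element between any two ground states.*

Part (c) refines the ice rule, because each $v_A$ is a linear combination of the indicators of such sets.

For the excited states, define

$$\kappa=\min\Big\{g^TKg:\ g\in\mathbb R^\Lambda,\ \sum_ig_i=1\Big\}\ge0 .$$

Let $Z_S$ be the sum of $e^{-\beta E}$ over the spin-$S$ multiplets of $H$, each multiplet counted once.

**Theorem 4 (optimal spin gap).** *For every isotropic $h$ and every $\beta>0$,*

$$E(S)\ge E(0)+\frac\kappa2S(S+1),\qquad Z_S\le(2S+1)\,e^{-\beta\kappa S(S+1)/2}\,Z_0.\tag{2}$$

*For every $K$ and every integer $S\geq1$, the infimum of $E(S)-E(0)$ over all spins and all Heisenberg $h$ equals $\frac\kappa2S(S+1)$.*

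For example, a bilayer with $n$ rungs of strength $J>0$ has $\kappa=J/n$. Its spin gap is at least $J/n$, however strong or frustrated the interactions in the layers are. The field inequality $E_b\ge E_0$ of [1] can be used to obtain $\kappa S^2/2$, which is half the optimal value at $S=1$.

**Proposition 5.** *There is a connected system of the form (1), with only antiferromagnetic Heisenberg bonds and a unique ground state, for which $E(2)<E(1)$.*

## 3. The ground space

Identify $\xi\otimes\Theta\eta$ with $|\xi\rangle\langle\eta|$. States become operators $c$ on $\mathcal H$, with the Hilbert–Schmidt inner product. Then $X\otimes1$ acts as $c\mapsto Xc$, and $1\otimes\Theta X\Theta^{-1}$ acts as $c\mapsto cX^*$. Hence

$$H(c)=hc+ch-\sum_\nu X_\nu cX_\nu,\tag{3}$$

where $X_\nu$ runs over the Hermitian operators $S^a(v_A)$, $a=1,2,3$. A global spin rotation $g\in SU(2)$ acts as $c\mapsto U_gcU_g^*$, where $U_g$ is its action on $\mathcal H$.

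Let $\mathcal A$ be the unital complex algebra generated by $h$ and the $X_\nu$, and let $\mathcal A'$ be its commutant. Let $P$ be the orthogonal projection onto the ground space $\mathcal G$, and put $\Omega=P(1)$.

The next lemma is, in this setting, the structure theorem of [8]. We include a short proof. It uses the positivity argument of [1, 2] and the kernel argument of Lieb [9].

**Lemma 6.** *We have $\Omega=\Omega^*\in\mathcal A$ and $\mathcal G=\mathcal A'\Omega$. If $h$ is isotropic, $\Omega$ is a nonzero singlet. If $\mathcal A=\operatorname{End}\mathcal H$, then $\mathcal G$ is spanned by one positive definite matrix.*

*Proof.* By (3), $H$ preserves $\mathcal A$, commutes with taking adjoints, and commutes with left multiplication by $\mathcal A'$. The same holds for $P$, which is a real polynomial in $H$. So $\Omega=\Omega^*\in\mathcal A$ and $P(\mathcal A')=\mathcal A'\Omega$.

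Let $c=c_+-c_-\in\mathcal G$ be Hermitian, with positive and negative parts $c_\pm$. Then $|c|$ has the same norm as $c$, and

$$\langle|c|,H(|c|)\rangle-\langle c,H(c)\rangle=-4\sum_\nu\operatorname{tr}(c_+X_\nu c_-X_\nu)\le0 .$$

So $|c|\in\mathcal G$, and therefore $c_+\in\mathcal G$.

Suppose $c_+\xi=0$. Then $H(c_+)\xi=0$. Pairing with $\xi$ gives $\sum_\nu\langle X_\nu\xi,c_+X_\nu\xi\rangle=0$, so $c_+X_\nu\xi=0$ for all $\nu$. The equation $H(c_+)\xi=0$ now reads $c_+h\xi=0$. Thus $\ker c_+$ is invariant under the Hermitian generators of $\mathcal A$, and the support projection $\Pi$ of $c_+$ lies in $\mathcal A'$.

If $P(\mathcal A')\ne\mathcal G$, some nonzero $c\in\mathcal G$ is orthogonal to $\mathcal A'$. Both spaces are closed under adjoints, so we may take $c$ Hermitian with $c_+\neq0$. But then $\operatorname{tr}(\Pi c)=\operatorname{tr}c_+>0$, a contradiction. Hence $\mathcal G=\mathcal A'\Omega$, and in particular $\Omega\ne0$.

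If $h$ is isotropic, rotations commute with $P$ and fix $1$, so they fix $\Omega$. If $\mathcal A'=\mathbb C1$, then $\dim\mathcal G=1$, and a nonzero $c_+\in\mathcal G$ has $\Pi=1$. ∎

## 4. Proofs of Theorems 1 and 3

Let $\mathcal V$ be the space of $v\in\mathbb R^\Lambda$ such that all three components of $\mathbf S(v)$ lie in $\mathcal A$. It contains the rows of $K$, since they lie in the span of the $v_A$.

Call a set *controlled* if its indicator belongs to $\mathcal V$. If every singleton is controlled, then $\mathcal A=\operatorname{End}\mathcal H$, because each spin acts irreducibly on its own factor.

Two ideas here come from quantum control theory: separating spins by their coefficients [10], and propagating control along a graph [11]. Rule (R3) lets us proceed even when no individual spin is yet controlled.

**Lemma 7.** *Let $h$ be Hermitian. The controlled sets are closed under unions, intersections and differences. If $v\in\mathcal V$ and $t\ne0$, then $\{j:v_j=t\}$ is controlled.*

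*Proof.* The identity $[S^1(v),S^2(w)]=\mathrm i\,S^3(vw)$ and its cyclic permutations show that $\mathcal V$ is closed under pointwise products. This gives the first claim. The indicator of $\{v=t\}$ is a polynomial in $v$ without constant term, which gives the second. ∎

**Lemma 8.** *Let $h$ be Heisenberg. Let $C$ be controlled, and let $D$ be disjoint from $C$, with $D$ or $\Lambda\setminus D$ controlled. Then $\mathcal A$ is invariant under rotating the spins in $C$, and under rotating the spins in $D$. Moreover, for all $a,b\in\{1,2,3\}$,*

$$T^{ab}:=\sum_{i\in C,\ j\in D}J_{ij}S_i^aS_j^b\in\mathcal A .$$

*Proof.* The unitaries that rotate a controlled set belong to $\mathcal A$, so conjugation by them preserves $\mathcal A$. Global rotations preserve the span of the generators, so they also preserve $\mathcal A$. Composing the two handles the complement of a controlled set.

Let $\mathsf E_C$ and $\mathsf E_D$ be the Haar averages over the rotations of $C$ and of $D$. Both preserve $\mathcal A$. The map $\mathsf E_C$ kills every bond with exactly one end in $C$ and fixes all other bonds. The same holds for $D$. Hence

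$$(1-\mathsf E_C)(1-\mathsf E_D)h=\sum_aT^{aa}\in\mathcal A .$$

Rotating $C$ gives $\sum_{a,b}R_{ab}T^{ab}\in\mathcal A$ for every $R\in SO(3)$. These matrices span all $3\times3$ matrices. ∎

**Proof of Theorem 1(a).** We show that the controlled sets obey (R1)–(R3). Rule (R1) follows from Lemma 7.

For (R2), apply Lemma 8 with $C=\{i\}$ and $D=\Lambda\setminus\{i\}$. Then

$$\sum_aS_i^aT^{ab}=s_i(s_i+1)\sum_jJ_{ij}S_j^b\in\mathcal A .$$

So the $i$-th row of $J$ lies in $\mathcal V$, and Lemma 7 applies.

For (R3), put $\mathbf B_j=\sum_{i\in C}J_{ij}\mathbf S_i$, so that $T^{ab}=\sum_{j\in D}B_j^aS_j^b$. For fixed $a$, the operators $B_j^a$ commute with each other and with the spins in $D$. Therefore

$$\sum_a[T^{a1},T^{a2}]=\mathrm i\sum_{j\in D}(\mathbf B_j\cdot\mathbf B_j)\,S_j^3,\tag{4}$$

and cyclically.

If $j$ has no neighbour in $C$, then $\mathbf B_j=0$. If it has exactly one, say $i$, then $\mathbf B_j\cdot\mathbf B_j$ is the positive scalar $J_{ij}^2s_i(s_i+1)$. So (4) produces an element of $\mathcal V$ whose support is the set in (R3). That set is controlled by Lemma 7.

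Thus every set in $\mathcal R$ is controlled, and Lemma 6 finishes the proof. ∎

**Proof of Theorem 1(b).** Each component contains neighbours $i,j$ with different rows of $K$. Some set $C$ from (R1) contains exactly one of them, say $i$. Apply Lemma 8 with $D=\Lambda\setminus C$.

In the $S^3$ basis, $T^{33}$ is diagonal with entries $\sum_{k\in C,\,l\in D}J_{kl}m_km_l$, where the $m_k$ are rational. By rational independence, each entry determines $m_im_j$. So $S_i^3S_j^3$ is a polynomial in $T^{33}$ and lies in $\mathcal A$.

Rotating $C$ and $D$ separately gives $S_i^aS_j^b\in\mathcal A$ for all $a,b$. Identity (4) for this single bond shows that $\{j\}$ is controlled. The nonzero couplings are distinct, so (R2) passes control from any singleton to each of its neighbours. Hence all singletons in every component are controlled, and Lemma 6 applies. ∎

**The proviso in (R3) cannot be dropped.** We use the orthogonal-dimer mechanism of Shastry and Sutherland [12]. Take spins $\frac12$ at sites $a_k,b_k$, $k\in\mathbb Z_3$, and put

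$$\mathbf t_k=\mathbf S_{a_k}+\mathbf S_{b_k},\qquad h=\lambda\sum_k\mathbf t_k^2+\sum_k\mathbf t_k\cdot\mathbf S_{a_{k+1}},$$

with crossing term $\sum_k\mathbf t_k\cdot\mathbf t'_k$. Without the proviso, the rules would produce every singleton.

The product $\Phi$ of the six dimer singlets satisfies $H\Phi=0$. The lowest eigenvalue of $H$ on $\Phi^\perp$ is continuous in $\lambda$ and tends to $\pm\infty$ as $\lambda\to\pm\infty$. Where it vanishes, the ground state is degenerate.

**Proof of Theorem 3.** By Lemma 7, the set of all sites with a given nonzero row of $K$ is controlled.

(a) If no row vanishes, $\Lambda$ is controlled, so $U_g\in\mathcal A$. For $w\in\mathcal A'$ we get $U_gw\Omega U_g^*=wU_g\Omega U_g^*=w\Omega$. So every ground state is a singlet.

If row $i$ vanishes, take $h=0$. The spins $i,i'$ are then free, so there is a ground state that is not a singlet.

(b) If the rows are distinct and nonzero, every singleton is controlled, and Lemma 6 applies. A zero row was treated in (a).

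If rows $i\ne j$ coincide, take $h=\lambda(\mathbf S_i+\mathbf S_j)^2$. The operator $(\mathbf S_i+\mathbf S_j)^2+(\mathbf S_{i'}+\mathbf S_{j'})^2$ commutes with the crossing term and has at least two eigenvalues $q$. The ground energy is therefore $\min_q(\lambda q+e_q)$, with constants $e_q$. For some $\lambda$ two values of $q$ attain the minimum.

(c) Put $X=S_C^a\in\mathcal A$. The operator $S_C^a+S_{C'}^a$ acts as $c\mapsto Xc-cX$. For $u,w\in\mathcal A'$,

$$\langle u\Omega,\,Xw\Omega-w\Omega X\rangle=\operatorname{tr}(u^*Xw\,\Omega^2)-\operatorname{tr}(Xu^*w\,\Omega^2)=0 .\qquad∎$$

## 5. Proof of Theorem 2

Place the mirror perpendicular to an even side, between two layers. On a periodic side it cuts in two places, and $K$ is supported on two diagonal blocks, one for each cut.

Number the layers of $\Lambda$ as $W_1,\dots,W_m$, starting at a cut, and let $W_0$ be the mirror image of $W_1$. In all four models, each site of $W_x$ is coupled to some site of $W_{x-1}$.

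Partition $W_x$ into *blocks*: two sites lie in the same block if they have identical couplings to all sites of $W_{x-1}$.

**Layer step.** *If all singletons of $W_1\cup\dots\cup W_{x-1}$ belong to $\mathcal R$, then so do all blocks of $W_x$.*

To see this, consider for $i\in W_{x-1}$ and $t\neq0$ the set of sites of $W_x$ coupled to $i$ with strength $t$. For $x=1$ it belongs to $\mathcal R$ by (R1). For $x\geq2$ it belongs to $\mathcal R$ by (R2), after subtracting the earlier layers. Each block is obtained from these sets by intersections and differences.

By induction and Theorem 1(a), it remains to check that $K\geq0$ and to split the blocks into singletons.

**Part (d).** The blocks are singletons and $K\ge0$ by hypothesis.

**Part (c).** The interlayer matrix is $J_1I+J_2A$, where $A$ is the nearest-neighbour adjacency matrix of a layer. It is positive semidefinite because $\|A\|\le2d-2$. Its diagonal entries are nonzero and differ from all off-diagonal entries. So (d) applies.

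**Part (b).** The reflection $x_1\mapsto1-x_1$ preserves the family of cubes. Each bisected cube contributes a crossing term $\mathbf S_F\cdot\mathbf S_{F'}$, where $F$ is a face. Hence $K\ge0$.

The blocks of a layer are the faces $D=b+\{0,1\}^{d-1}$ of one parity. Bonds between different blocks of that layer come from the faces of the other parity.

Given $j=b+\sigma\in D$, let $C$ be the translate of $D$ by the vector with coordinates $4\sigma_k-2$. Since the sides are at least 6, in each coordinate the two intervals defining $C$ and $D$ have exactly one pair of adjacent points. So exactly one bond joins $C$ to $D$, and it ends at $j$. By (R3), $\{j\}\in\mathcal R$.

**Part (a), except for the $4\times4$ torus.** We can choose the even side so that the layers are not 4-cycles: if exactly one side is a 4-cycle, choose that side. Each layer is then a path with at least 3 sites or a cycle with at least 6 sites.

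The mirror bisects a column of squares at each cut, so it preserves the pattern. Each interlayer matrix is a direct sum of matrices

$$\begin{pmatrix}J_1&J_2\\J_2&J_1\end{pmatrix}$$

and, possibly, $1\times1$ matrices $(J_1)$ at open ends. Hence $K\geq0$.

If $J_2\ne J_1$, the blocks are singletons. If $J_2=J_1$, they consist of one or two consecutive sites. A path then has at least two blocks, and a cycle has at least three. So each two-site block $D$ is joined to an adjacent block $C$ by exactly one bond. Rule (R3) gives one site of $D$, and taking a difference gives the other.

**The $4\times4$ torus.** For $J_2\neq J_1$ the preceding argument applies. For $J_2=J_1$, which we scale to 1, the commutant $\mathcal A'$ is nontrivial and a further argument is needed.

*Step 1: relabel the sites.* There are four crossed squares with lower left corner (even, even) and four with lower left corner (odd, odd). Every square of the first kind meets every square of the second kind in exactly one site. So the sites form a $4\times4$ array $(r,k)$, in which two spins interact exactly when they share a row or a column.

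Use the mirror that exchanges rows $1\leftrightarrow3$ and $2\leftrightarrow4$, with $\Lambda$ consisting of rows 1 and 2. Put

$$\mathbf t_k=\mathbf S_{1k}+\mathbf S_{2k},\qquad\mathbf d_k=\mathbf S_{1k}-\mathbf S_{2k}.$$

The crossing term is $\sum_k\mathbf t_k\cdot\mathbf t_k'$, so each pair $\{(1,k),(2,k)\}$ is controlled. Lemma 8, applied to two such pairs $k\ne l$, gives

$$d_k^3d_l^3=2\big(S^3_{1k}S^3_{1l}+S^3_{2k}S^3_{2l}\big)-t_k^3t_l^3\in\mathcal A .$$

*Step 2: bound the commutant.* Let $V_t$ be the spin-$t$ representation. Under $\mathbf t_1,\dots,\mathbf t_4$, the space $\mathcal H$ is the direct sum of the pairwise inequivalent irreducible representations

$$V_{\tau_1}\otimes\cdots\otimes V_{\tau_4},\qquad\tau\in\{0,\dots,2s\}^4 .$$

By Schur's lemma, any $w\in\mathcal A'$ acts on each summand as a scalar $w(\tau)$.

The vector operator $\mathbf d_k$ changes $\tau_k$ by at most 1. For $t<2s$, the block of $d_k^3$ between $V_t$ and $V_{t+1}$ is nonzero. Otherwise, by rotation, this block would vanish for all three components. Then $\bigoplus_{t'\le t}V_{t'}$ would be a proper subspace of $V_s\otimes V_s$ invariant under both spins, which is impossible.

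Since $w$ commutes with $d_k^3d_l^3$, it follows that $w(\tau)=w(\tau\pm e_k\pm e_l)$ for all choices of signs that stay in range.

If $\sum_k\tau_k\geq2$, these moves can lower the sum by 2. Indeed, lower two positive coordinates; if only one is positive, first transfer a unit to another coordinate. The moves also connect the unit vectors $e_k$ to each other. So $w(\tau)$ depends only on the parity of $\sum_k\tau_k$.

The exchange $F$ of rows 1 and 2 acts as $\prod_k(-1)^{2s-\tau_k}=(-1)^{\sum_k\tau_k}$. Hence $\mathcal A'\subset\operatorname{span}\{1,F\}$, and Lemma 6 gives

$$\mathcal G\subset\operatorname{span}\{\Omega,F\Omega\}.$$

*Step 3: use the second direction.* A permutation of the columns acts as $c\mapsto UcU^*$, where $U$ commutes with $F$. This action commutes with $P$ and fixes $1$. It therefore fixes both $\Omega$ and $F\Omega$. So all column permutations act trivially on $\mathcal G$.

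Transposing the array is a symmetry of $H$. Hence all row permutations also act trivially on $\mathcal G$. The exchange of rows 1 and 2 is $c\mapsto Fc$, so $F\Omega=\Omega$. Thus $\mathcal G=\mathbb C\Omega$, which is a singlet. ∎

## 6. Excited states

**Proof of the inequalities (2).** By homogeneity, $g^TKg\ge\kappa(\sum_ig_i)^2$ for all $g$. So $\widetilde K_{ij}=K_{ij}-\kappa$ is positive semidefinite. The operator

$$\widetilde H=H-\frac\kappa2(\mathbf S_\Lambda+\mathbf S_{\Lambda'})^2$$

is then again of the form (1), with crossing matrix $\widetilde K$ and isotropic half $h-\frac\kappa2\mathbf S_\Lambda^2$.

By Lemma 6, $\widetilde H$ has a singlet ground state. Since $\widetilde H=H$ on singlets, its ground energy is $E(0)$. Restricting $\widetilde H\ge E(0)$ to total spin $S$ gives the first inequality.

For the second, apply the Trotter formula to (3) for $\widetilde H$. It expresses $e^{-\beta\widetilde H}$ as a limit of maps $c\mapsto\sum_\mu Y_\mu cY_\mu^*$. The trace of the map $c\mapsto U_gYcY^*U_g^*$ is $|\operatorname{tr}U_gY|^2$. Consequently

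$$f(g):=\operatorname{Tr}\big[(U_g\otimes U_g)e^{-\beta\widetilde H}\big]\ge0 .$$

Let $\chi_S$ be the spin-$S$ character. Orthogonality of characters and $|\chi_S|\le2S+1$ give

$$e^{\beta\kappa S(S+1)/2}Z_S=\int\chi_Sf\,dg\le(2S+1)\int f\,dg=(2S+1)Z_0 .\qquad∎$$

**Proof of optimality.** Take $g\in\mathbb Q^\Lambda$ with nonzero entries and $\sum_ig_i=1$. For a large common multiple $N$ of the denominators, set $s_i=N|g_i|$. Put

$$C=\{i:g_i>0\},\qquad D=\{i:g_i<0\},\qquad p=\sum_{i\in C}s_i,\qquad q=\sum_{i\in D}s_i .$$

Then $p-q=N$. Consider the Heisenberg operator

$$h_0=-\mathbf S_C^2-\mathbf S_D^2+\mathbf S_C\cdot\mathbf S_D .$$

When $C$ and $D$ have total spins $p'$ and $q'$, the minimum of $\mathbf S_C\cdot\mathbf S_D$ is $-p'q'-\min(p',q')$, attained at total spin $|p'-q'|$. So the ground space of $h_0$ is a single multiplet, with $p'=p$, $q'=q$ and total spin $N$.

On this multiplet,

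$$\mathbf S_C\cdot\mathbf S_\Lambda=(p+1)N,\qquad\mathbf S_D\cdot\mathbf S_\Lambda=-qN .$$

By the Wigner–Eckart theorem, the compression of $\mathbf S_i$ to it is $\gamma_i\mathbf S_\Lambda$, where

$$\gamma_i=\frac{s_i}{p}\,\frac{p+1}{N+1}\quad(i\in C),\qquad\gamma_i=-\frac{s_i}{N+1}\quad(i\in D).$$

Take $h=\lambda h_0$. The crossing term compresses to $(\gamma^TK\gamma)\,\mathbf S_\Lambda\cdot\mathbf S_{\Lambda'}$. Degenerate perturbation theory in each total-spin sector gives, for $S\le2N$,

$$\lim_{\lambda\to\infty}\big(E(S)-E(0)\big)=\tfrac12(\gamma^TK\gamma)\,S(S+1).$$

As $N\to\infty$ we have $\gamma\to g$. The admissible $g$ are dense in the hyperplane $\sum_ig_i=1$. So the infimum is $\frac\kappa2S(S+1)$. ∎

**Proof of Proposition 5.** Take spins $\frac32,\frac32,\frac12,\frac12$ in each half. Put $\mathbf t=\mathbf S_1+\mathbf S_2$, $\mathbf u=\mathbf S_3+\mathbf S_4$, and

$$h=\mathbf t^2+\tfrac{29}2\,\mathbf u^2+10\,\mathbf t\cdot\mathbf u .$$

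All couplings are antiferromagnetic. The levels of $h$ are as follows.

* For $u=0$ they are $0,2,6,12$, with spins $0,1,2,3$.
* For $u=1$ and total spin $t-1$ they are $t(t+1)+29-10(t+1)$. This gives $11,5,1$ for $t=1,2,3$.
* All other levels are at least 21.

So the three lowest multiplets have energies $0,1,2$ and spins $0,2,1$. For $K=0$ this gives $E(2)=1$ and $E(1)=2$.

By continuity, $E(2)<E(1)$ persists for $K=\varepsilon I$ with small $\varepsilon>0$. The system is then connected, and its ground state is unique by Theorem 3(b). ∎

## 7. Scope

All results concern finite systems. They do not give a volume-independent gap, and they do not exclude symmetry breaking in infinite volume. As in [1], the mirror must contain no sites. The constant $\kappa$ vanishes if some site has no crossing bond; the optimality statement shows that no positive bound uniform in $h$ and the spins exists in that case.

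## References

1. E. H. Lieb and P. Schupp, *Singlets and reflection symmetric spin systems*, Physica A **279** (2000) 378; math-ph/9910037.
2. E. H. Lieb and P. Schupp, *Ground state properties of a fully frustrated quantum spin system*, Phys. Rev. Lett. **83** (1999) 5362; math-ph/9908019.
3. E. H. Lieb and D. Mattis, *Ordering energy levels of interacting spin systems*, J. Math. Phys. **3** (1962) 749.
4. P. Schupp, *Quantum Systems Exactly*, Habilitation thesis (2001); math-ph/0206021.
5. J. Wojtkiewicz, *Some properties of frustrated spin systems: extensions and applications of Lieb–Schupp approach*, Eur. Phys. J. B (2005); cond-mat/0410244.
6. K. Tanaka, *Extension of the Lieb–Schupp theorem to the Heisenberg models with higher order interactions*, arXiv:1507.05362.
7. T. Hakobyan, *Energy-level ordering and ground-state quantum numbers for frustrated two-leg spin-1/2 ladder model*, Phys. Rev. B **75** (2007) 214421.
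8. Z. Zhao and Z. Liu, *Topological orders from reflection positive frustration-free Hamiltonians*, arXiv:2510.20662.
9. E. H. Lieb, *Two theorems on the Hubbard model*, Phys. Rev. Lett. **62** (1989) 1201.
10. F. Albertini and D. D'Alessandro, *The Lie algebra structure and controllability of spin systems*, Linear Algebra Appl. **350** (2002) 213.
11. D. Burgarth, S. Bose, C. Bruder and V. Giovannetti, *Local controllability of quantum networks*, arXiv:0805.3975.
12. B. S. Shastry and B. Sutherland, *Exact ground state of a quantum mechanical antiferromagnet*, Physica B+C **108** (1981) 1069.
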